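\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\bn}{{\bf n}}
\newcommand{\II}{\mathrm{II}}

\title[Convex Radial Graphs of Prescribed Curvature]{A Short Proof of the $C^2$ Estimate for Locally Convex Radial Graphs of Prescribed Curvature in Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sui's $C^2$ estimate for strictly locally convex radial graphs with prescribed $k$-th Weingarten curvature and boundary in space forms. The third order terms are controlled using only the concavity of $\sigma_k^{1/k}$ and the fact that $\sigma_k$ is affine in each variable. The accompanying existence theorem for Gauss curvature follows from one explicit homotopy, the same in all three space forms.
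\end{abstract}

\maketitle

\section{Introduction}

Let $N^{n+1}(K)$, $n\ge2$, be Euclidean space, the open hemisphere or hyperbolic space, according as $K=0$, $1$ or $-1$. We study hypersurfaces $\Sigma\subset N^{n+1}(K)$ that span a given boundary and satisfy
\begin{equation}\label{eq:curv}
\sigma_k(\kappa[\Sigma])=\psi .
\end{equation}
Here $1\le k\le n$, $\sigma_k$ is the $k$-th elementary symmetric function, and $\kappa[\Sigma]=(\kappa_1,\dots,\kappa_n)$ lists the principal curvatures. The smooth positive function $\psi$ may depend on both the position and the outer unit normal $\nu$. When every $\kappa_i$ is positive, $\Sigma$ is called strictly locally convex.

In polar coordinates $(z,\rho)$, $z\in\mathbb S^n$, the ambient metric is $d\rho^2+\phi^2(\rho)\,\sigma$. Here $\sigma$ is the round metric, and $\phi(\rho)=\rho$, $\sin\rho$, $\sinh\rho$ in the three cases, with $\rho<\pi/2$ if $K=1$. For a radial graph $\Sigma=\{(z,\rho(z))\}$ over a smooth domain $\Omega\subset\mathbb S^n$, with smooth positive boundary data $\varphi$, the problem reads
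\begin{equation}\label{eq:DP}
\left\{\begin{aligned}
\sigma_k(\kappa[\rho])&=\psi(z,\rho,\nabla'\rho)&&\text{in }\Omega,\\
\rho&=\varphi&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\nabla'$ is the connection of $\sigma$.

In $\mathbb R^{n+1}$, this problem was treated under a subsolution hypothesis by Guan--Spruck \cite{GS93}, Guan \cite{Guan95}, Su \cite{Su} and Cruz \cite{Cruz}. For closed convex hypersurfaces, Guan--Ren--Wang \cite{GRW} obtained curvature bounds for all $k$ and arbitrary dependence of $\psi$ on $\nu$; see \cite{SX,CLW} for curved ambient spaces. Building on \cite{GRW}, Sui \cite{Sui} proved the following estimate, of which we give a new proof.

\begin{thm}\label{thm:est}
Assume that
\begin{equation}\label{eq:hemi}
\text{no open hemisphere lies in }\Omega .
\end{equation}
Let $\ol\rho\in C^2(\ol\Omega)$ be a positive radial graph in $N^{n+1}(K)$ that equals $\varphi$ on $\partial\Omega$ and is strictly locally convex near $\partial\Omega$. If $\rho\in C^4(\Omega)\cap C^2(\ol\Omega)$ is a strictly locally convex solution of \eqref{eq:DP} and $\rho\le\ol\rho$, then
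\[\|\rho\|_{C^2(\ol\Omega)}\le C .\]
The constant is determined by $n$, $k$, $\Omega$, $\|\psi\|_{C^2}$, $\inf\psi$, $\|\varphi\|_{C^4}$, $\|\ol\rho\|_{C^1(\ol\Omega)}$, $\inf_{\partial\Omega}\ol\rho$ and the convexity of $\ol\rho$.
\end{thm}

The convexity of $\ol\rho$ means a number $c_1>0$ that bounds its principal curvatures from below within distance $c_1$ of $\partial\Omega$. The bounds on $\psi$ are taken over the compact range of $(z,\rho,\nabla'\rho)$ given by Lemma \ref{lem:C1}.

The main difficulty lies in the third order terms of the global estimate, for which \cite{Sui} quotes \cite{GRW}. The closest earlier simplification is due to Chu \cite{Chu}. He perturbs the largest curvature $\kappa_1$ to make it smooth. Then, as in \cite{GRW}, he compares $\sigma_k$ with each $\sigma_l$, $l<k$, and selects thresholds for the ratios $\kappa_l/\kappa_1$ inductively. Zhang \cite{Zhang} replaced the induction by one concavity inequality, valid for semiconvex solutions and proved from the Huisken--Sinestrari computations for $\sigma_k/\sigma_{k-1}$; see also \cite{Lu,DXZ}. Yan \cite{Yan} removed convexity when $k\ge n/2$, by an analysis of G\r arding roots.

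For convex solutions none of these tools is needed. Lemma \ref{lem:key} is an inequality of Zhang's type, and we prove it by applying the ordinary concavity of $\sigma_k^{1/k}$ once and completing a square. The proof has no cases and no induction. We also replace $\kappa_1$ by the length $|hE_1|$, where $h$ is the shape operator and $E_1$ a unit vector. This quantity is smooth whatever the multiplicity of $\kappa_1$. On the boundary, a single barrier lemma and a partial trace take the place of the cone geometry and eigenvalue asymptotics used in \cite{Sui}.

We also reprove the existence theorem of \cite{Sui}.

\begin{thm}\label{thm:exist}
Let $k=n$ and assume \eqref{eq:hemi}. Suppose that $\ol\rho\in C^2(\ol\Omega)$ is a positive, strictly locally convex radial graph in $N^{n+1}(K)$ with
\[\sigma_n(\kappa[\ol\rho])\ge\psi(z,\ol\rho,\nabla'\ol\rho)\quad\text{in }\Omega,\qquad \ol\rho=\varphi\quad\text{on }\partial\Omega .\]
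Then \eqref{eq:DP} has a strictly locally convex solution $\rho\in C^\infty(\ol\Omega)$ with $\rho\le\ol\rho$. Its principal curvatures lie in $[K_0^{-1},K_0]$, where $K_0$ depends only on the quantities listed in Theorem \ref{thm:est}.
\end{thm}

The proof in \cite{Sui} follows Su \cite{Su} in combining a continuity method with degree theory, and for $K=1$ it also deforms the ambient metric. We keep the degree argument. However, we write all three cases as the same Monge--Amp\`ere equation, and start from an equation whose solution is given in advance.

Section 2 rewrites the equation on $\mathbb S^n$. Section 3 contains the $C^1$ and boundary estimates, and Section 4 the global estimate, which completes the proof of Theorem \ref{thm:est}. Theorem \ref{thm:exist} is proved in Section 5.

Apart from the structure equations of a hypersurface, Theorem \ref{thm:est} uses one quoted fact: $\sigma_k^{1/k}$ is concave on the positive cone, and on positive definite matrices as a function of the eigenvalues \cite{CNS}. In Sections 2--4, $c$ and $C$ denote positive constants with the dependence allowed in Theorem \ref{thm:est}.

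\section{Strictly locally convex radial graphs in space forms}

\subsection{Change of variable}

In a local orthonormal frame of $\mathbb S^n$, the metric and second fundamental form of $\Sigma$ are (see \cite{SX})
\[g_{ij}=\phi^2\delta_{ij}+\rho_i\rho_j,\qquad
h_{ij}=\frac{-\phi\rho_{ij}+2\phi'\rho_i\rho_j+\phi^2\phi'\delta_{ij}}{\sqrt{\phi^2+|\nabla'\rho|^2}} .\]
As in \cite{GS93,Sui}, put $u=\phi'(\rho)/\phi(\rho)>0$. Then $u^2+K=\phi^{-2}$ and $d\rho=-\phi^2du$. Define $\ul u$ from $\ol\rho$ in the same way, so that $\rho\le\ol\rho$ means $u\ge\ul u$. Set
\[W=\nabla'^2u+u\sigma,\qquad w=\sqrt{1+\phi^2|\nabla'u|^2},\qquad a=w\,(\sigma+\phi^2du\otimes du).\]
Substitution gives $g=\phi^2a/w$ and $h=\phi^2W/w$. Therefore
\begin{equation}\label{eq:kappa}
\kappa[\Sigma]=\text{eigenvalues of }a^{-1}W,\qquad \det a=w^{n+2},
\end{equation}
and strict local convexity means $W>0$. The Ricci identity on $\mathbb S^n$ shows that $\nabla'_lW_{ij}$ is symmetric in all three indices.

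\subsection{The linearized operator}

Write the equation as
\begin{equation}\label{eq:G}
G(W,\nabla'u,u):=\sigma_k^{1/k}(a^{-1}W)=f(z,u,\nabla'u),\qquad f=\psi^{1/k}.
\end{equation}
With $p$ standing for the gradient variable, let
\[G^{ij}=\frac{\partial G}{\partial W_{ij}},\qquad T=\sum G^{ii},\qquad L=G^{ij}\nabla'_{ij}+(G_{p_i}-f_{p_i})\nabla'_i .\]
Suppose for now that
\begin{equation}\label{eq:C1}
c\le\phi(\rho)\le C,\qquad u+|\nabla'u|\le C\qquad\text{on }\ol\Omega .
\end{equation}
Then $\sigma\le a\le C\sigma$. By the min-max principle, the ordered eigenvalues $\lambda_i$ of $W$ with respect to $\sigma$ satisfy
\begin{equation}\label{eq:compare}
\kappa_i\le\lambda_i\le C\kappa_i,\qquad\text{so that}\qquad c\le\sigma_k(\lambda)\le C .
\end{equation}

\begin{lemma}\label{lem:G}
For a strictly locally convex solution satisfying \eqref{eq:C1}, the following hold in $\Omega$.
\begin{enumerate}
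\item[(i)] $(G^{ij})>0$, and $G^{ij}W_{jl}$, $G_u$, $G_{p_i}$ are bounded by $C$.
\item[(ii)] $G^{ij}M_{ij}\ge c(\det M)^{1/n}$ for every $M>0$. In particular $T\ge c$.
\item[(iii)] $|L(Xu+q)|\le CT$ for any vector field $X$ and function $q$ whose $C^2$ norms are at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an $a$-orthonormal basis that diagonalizes $W$. In it $(G^{ij})=\operatorname{diag}(F_i)$, where $F_i=\partial\sigma_k^{1/k}/\partial\kappa_i>0$ and $\sum F_i\kappa_i=f$. So $(G^{ij}W_{jl})=\operatorname{diag}(F_i\kappa_i)$ is bounded. A variation $\dot a$ of $a$ changes $G$ by $-\sum F_i\kappa_i\dot a_{ii}$, which bounds $G_u$ and $G_{p_i}$. This proves (i).

Concavity, homogeneity and the arithmetic-geometric mean inequality give
\[G^{ij}M_{ij}\ge\sigma_k^{1/k}(a^{-1}M)\ge\det(a^{-1}M)^{1/n},\]
which proves (ii).

Differentiating \eqref{eq:G} and using (i), we find $G^{ij}\nabla'_lW_{ij}+(G_{p_i}-f_{p_i})u_{il}=O(1)$. Since $u_{lij}=\nabla'_lW_{ij}-\delta_{il}u_j$, it follows that
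\[L(X^lu_l+q)=2\,G^{ij}(\nabla'_iX^l)W_{jl}+O(1+T).\]
Now (iii) follows from (i) and (ii).
\end{proof}

\section{A priori estimates}

In this section $u$ corresponds to a solution as in Theorem \ref{thm:est}. Let $d$ be the distance to $\partial\Omega$ and $\bn$ the inner unit normal. Note that $W\ge0$ on $\ol\Omega$ by continuity.

\subsection{$C^1$ estimates}

The argument is essentially that of \cite{GS93}.

\begin{lemma}\label{lem:C1}
The bounds \eqref{eq:C1} hold, and $\|\ul u\|_{C^1}\le C$. The constants depend only on $\Omega$, $\|\ol\rho\|_{C^1}$ and $\inf_{\partial\Omega}\ol\rho$.
\end{lemma}

\begin{proof}
Along a unit speed geodesic in $\ol\Omega$ we have $u''+u\ge0$. Integrating against $\sin(s-t)$ over $0\le t\le s$ gives
\begin{equation}\label{eq:geo}
u(s)\ge u(0)\cos s+u'(0)\sin s,\qquad 0\le s\le\pi/2 .
\end{equation}
By \eqref{eq:hemi}, $\ell=\max d<\pi/2$. If $u$ has an interior maximum, apply \eqref{eq:geo} to a shortest geodesic from that point to $\partial\Omega$. In any case we get $\max u\le\max_{\partial\Omega}\ul u/\cos\ell$. Hence $c\le\rho\le\ol\rho$, which gives the bounds on $\phi$ and $\ul u$.

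On inner normal geodesics of a fixed small length, \eqref{eq:geo} gives $u_\bn\le C$. Also $u_\bn\ge\ul u_\bn$, so $|\nabla'u|\le C$ on $\partial\Omega$. Finally, at an interior maximum of $u^2+|\nabla'u|^2$ we have $W\nabla'u=0$, and therefore $\nabla'u=0$.
\end{proof}

If $k=1$, then \eqref{eq:compare} already proves Theorem \ref{thm:est}. From now on $k\ge2$.

\subsection{Boundary estimates for second derivatives}

We prove that
\begin{equation}\label{eq:bdry}
|W|\le C\quad\text{on }\partial\Omega .
\end{equation}
Fix $\delta_0,c_0>0$ such that, on $\{d\le\delta_0\}$, $d$ is smooth and $\ul W:=\nabla'^2\ul u+\ul u\sigma\ge3c_0\sigma$. The barrier in the next lemma is due to Guan \cite{Guan98}.

\begin{lemma}\label{lem:barrier}
Let $X$ be a vector field along $\partial\Omega$, not necessarily tangent to it, and let $q$ be a function on $\partial\Omega$, both with $C^2$ norm at most $C$. If $Xu+q\le0$ on $\partial\Omega$, with equality at $z_0$, then $W(X,\bn)\le C$ at $z_0$.
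\end{lemma}

\begin{proof}
Extend $X$ and $q$ by parallel transport along the normal geodesics. Fix $\epsilon\in(0,1]$ with $\epsilon|\nabla'^2d|\le c_0$ on $\{d\le\delta_0\}$. For $N\ge1/\delta_0$, consider
\[B=u-\ul u+\epsilon d-\tfrac N2d^2\qquad\text{on }D=\{0<d<\epsilon/N\}.\]
On $D$ we have $0\le\epsilon-Nd\le\epsilon$ and $u\ge\ul u$. So $|\nabla'B|\le C$ independently of $N$, and
\[\nabla'^2B\le W-2c_0\sigma-N\,\nabla'd\otimes\nabla'd .\]
Apply Lemma \ref{lem:G}(ii) with $M=c_0\sigma+N\,\nabla'd\otimes\nabla'd$. Once $N$ is fixed large enough,
\[LB\le C-c_0T-cN^{1/n}\le-c_0T .\]
Moreover $B=0$ on $\partial\Omega$, and $B\ge\epsilon^2/(2N)$ where $d=\epsilon/N$.

By Lemma \ref{lem:G}(iii), for a large constant $A$ the function $H=AB-Xu-q$ satisfies $LH<0$ in $D$ and $H\ge0$ on $\partial D$. Thus $H\ge0$ in $D$. Since $H(z_0)=0$, we get $H_\bn(z_0)\ge0$, that is, $\nabla'^2u(X,\bn)\le AB_\bn\le C$ at $z_0$.
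\end{proof}

For $e$ tangent to $\partial\Omega$,
\begin{equation}\label{eq:tan}
W(e,e)=P(e,e)-u_\bn\II(e,e),\qquad \ul W(e,e)=P(e,e)-\ul u_\bn\II(e,e).
\end{equation}
Here $\II(e,e)=\langle\nabla'_ee,\bn\rangle$, and $P=\nabla^2_{\partial\Omega}u+u\sigma$ depends only on $\varphi$ and is bounded in $C^2$. This bounds the tangential part of $W$. To bound the mixed part, apply Lemma \ref{lem:barrier} to $\pm X$, where $X$ is tangent to $\partial\Omega$, with $q=\mp X(u|_{\partial\Omega})$.

It remains to bound $W(\bn,\bn)$. We work first at a minimum point, a device from \cite{CNS,Tru}. Let $r=n-k+1$ and
\[m=\min\Big\{\sum_{\alpha=1}^rW(e_\alpha,e_\alpha)\ :\ z\in\partial\Omega,\ e_1,\dots,e_r\in T_z\partial\Omega\text{ orthonormal}\Big\}\ge0 .\]
We claim that $m\ge c$. We may assume $m\le c_0$.

Let the minimum be attained at $z_0$. Extend the minimizing vectors to orthonormal tangent fields on a neighborhood of $z_0$ in $\partial\Omega$ of fixed size, and put $\beta=\sum\II(e_\alpha,e_\alpha)$. By \eqref{eq:tan},
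\[\beta u_\bn+m-\sum P(e_\alpha,e_\alpha)\le0\]
there, with equality at $z_0$. Multiplying by a cutoff function and applying Lemma \ref{lem:barrier}, we obtain $\beta\,W(\bn,\bn)\le C$ at $z_0$. At the same point \eqref{eq:tan} gives
\[\beta\,(u-\ul u)_\bn=\sum\ul W(e_\alpha,e_\alpha)-m\ge2c_0 .\]
Since $0\le(u-\ul u)_\bn\le C$, we have $\beta(z_0)\ge c$. Hence $|W(z_0)|\le C$.

The eigenvalues $\lambda_1\ge\dots\ge\lambda_n\ge0$ of $W(z_0)$ satisfy $c\le\sigma_k(\lambda)\le C\lambda_1^{k-1}\lambda_k$, so $\lambda_k\ge c$. As $r+k>n$, the span of $e_1,\dots,e_r$ contains a unit vector in the span of the first $k$ eigenvectors. Because $W\ge0$, it follows that $m\ge\lambda_k\ge c$, as claimed.

Now take any point of $\partial\Omega$, and diagonalize the tangential part of $W$, with eigenvalues $\mu_1\ge\dots\ge\mu_{n-1}$ and eigenvectors $e_\alpha$. The last $r$ eigenvalues sum to at least $m$, so $\mu_1,\dots,\mu_{k-1}\ge m/r$. The principal $k\times k$ minors of $W$ are nonnegative and sum to $\sigma_k(\lambda)$. Keeping one of them,
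\[\mu_1\cdots\mu_{k-1}\Big(W(\bn,\bn)-\sum_{\alpha<k}\frac{W(e_\alpha,\bn)^2}{\mu_\alpha}\Big)\le\sigma_k(\lambda)\le C .\]
Thus $W(\bn,\bn)\le C$, and \eqref{eq:bdry} is proved.

\section{Global curvature estimates}

\begin{thm}\label{thm:global}
Let $\rho\in C^4(\Omega)\cap C^2(\ol\Omega)$ be a strictly locally convex radial graph satisfying \eqref{eq:curv} and \eqref{eq:C1}. Then its largest principal curvature obeys
\[\max_{\ol\Omega}\kappa_{\max}\le C\big(1+\max_{\partial\Omega}\kappa_{\max}\big),\]
with $C$ depending only on $n$, $k$, $\inf\psi$, $\|\psi\|_{C^2}$ and the constants in \eqref{eq:C1}.
\end{thm}

Together with Lemma \ref{lem:C1}, \eqref{eq:compare} and \eqref{eq:bdry}, this proves Theorem \ref{thm:est}.

We begin with the algebra. Let $\kappa_1\ge\dots\ge\kappa_n>0$ and $S=\sigma_k(\kappa)$. Write $S_i$ and $S_{ij}$ for the partial derivatives of $S$, so that $S_i>0$, $S_{ij}\ge0$ and $S_{ii}=0$. For $i>1$, let $R_i\ge0$ be $\sigma_{k-1}$ of the variables other than $\kappa_1$ and $\kappa_i$. Then
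\begin{equation}\label{eq:split}
S_i=\kappa_1S_{1i}+R_i,\qquad S_1=\kappa_iS_{1i}+R_i .
\end{equation}
In particular $\kappa_iS_i\le\kappa_1S_1$. Since $\sum\kappa_iS_i=kS$, and $\kappa_1S_1$ consists of some of the monomials of $S$,
\begin{equation}\label{eq:S1}
\tfrac kn\,S\le\kappa_1S_1\le S .
\end{equation}

\begin{lemma}\label{lem:key}
If $\kappa_1\ge(k+1)n^2\kappa_k$, then for all $\xi\in\mathbb R^n$,
\[-\kappa_1\sum_{i,j}S_{ij}\xi_i\xi_j+\sum_{i>1}S_i\xi_i^2-S_1\xi_1^2\ \ge\ -\frac2{S_1}\Big(\sum_iS_i\xi_i\Big)^2 .\]
\end{lemma}

\begin{proof}
Put $x=S_1\xi_1$, $y=\sum_iS_i\xi_i$ and $s=\sum_{i>1}R_i\xi_i$. Concavity of $S^{1/k}$ in the direction $(0,\xi_2,\dots,\xi_n)$ and the first identity in \eqref{eq:split} give, respectively,
\[\sum_{i,j>1}S_{ij}\xi_i\xi_j\le\Big(1-\frac1k\Big)\frac{(y-x)^2}{S},\qquad \kappa_1\sum_{i>1}S_{1i}\xi_i=y-x-s .\]
Since $S_{11}=0$ and $\kappa_1S_1\le S$,
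\begin{equation}\label{eq:square}
\begin{aligned}
\kappa_1S_1\sum_{i,j}S_{ij}\xi_i\xi_j
&\le\big(1-\tfrac1k\big)(y-x)^2+2x(y-x-s)\\
&=y^2-x^2-\tfrac1k(y-x)^2+2(y-x)s-2ys\\
&\le2y^2-x^2+(k+1)s^2 .
\end{aligned}
\end{equation}
A monomial of $R_i$ has $k-1$ distinct indices, none equal to $1$, so one of them is at least $k$. Removing that factor leaves a monomial of $S_{1i}$, and each of these arises at most $n$ times. Hence
\[R_i\le n\kappa_kS_{1i}\le n\frac{\kappa_k}{\kappa_1}S_i .\]
Also $R_i\le S_1$. By the Cauchy--Schwarz inequality,
\[s^2\le\sum_{i>1}\frac{R_i^2}{S_i}\,\sum_{i>1}S_i\xi_i^2\le n^2\frac{\kappa_k}{\kappa_1}\,S_1\sum_{i>1}S_i\xi_i^2\le\frac{S_1}{k+1}\sum_{i>1}S_i\xi_i^2 .\]
Insert this in \eqref{eq:square} and divide by $S_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $V=\phi\,\partial_\rho$, $\Phi=\int_0^\rho\phi$ and $\tau=\langle V,\nu\rangle=\phi/w\ge c$. The field $V$ is the ambient gradient of $\Phi$, and its covariant derivative is $\phi'\,\mathrm{Id}$. So, in an orthonormal frame $E_i$ of $\Sigma$ and with $V_m=\langle V,E_m\rangle$,
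\begin{equation}\label{eq:support}
\begin{aligned}
\Phi_i&=V_i,& \Phi_{ij}&=\phi'\delta_{ij}-\tau h_{ij},\\
\tau_i&=h_{im}V_m,\qquad& \tau_{ij}&=h_{ijm}V_m+\phi'h_{ij}-\tau h_{im}h_{mj}.
\end{aligned}
\end{equation}
In this proof, subscripts on $h$, $\tau$ and $\Phi$ refer to the connection of $\Sigma$. By the Codazzi equation, $h_{ijm}$ is totally symmetric.

Consider $\log\kappa_{\max}-N\tau+\Phi$, where $N$ will be fixed at the end; compare \cite{SX,Sui,Chu}. It is enough to bound $\kappa_{\max}$ at an interior maximum point ${\bf x}_0$. Choose $E_1,\dots,E_n$ at ${\bf x}_0$ with $h_{ij}=\kappa_i\delta_{ij}$ and $\kappa_1\ge\dots\ge\kappa_n$, and extend them by parallel transport along the geodesics from ${\bf x}_0$. Since $\kappa_k^k\le S=\psi$, we may assume that $\kappa_1\ge1$ and that Lemma \ref{lem:key} applies.

The length $|hE_1|=(\sum_ph_{1p}^2)^{1/2}$ is at most $\kappa_{\max}$, with equality at ${\bf x}_0$. Therefore
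\[\Theta=\log|hE_1|-N\tau+\Phi\]
also has a local maximum at ${\bf x}_0$. All computations below are made at this point, along the geodesics tangent to the $E_i$. The constants $C$ do not depend on $N$.

Regard $\psi$ as a function of the point and of $\nu$, and put $b_m=d_\nu\psi(E_m)$. Along the $l$-th geodesic, the first two covariant derivatives of $\nu$ are $\kappa_lE_l$ and $\sum_mh_{llm}E_m-\kappa_l^2\nu$. With $\xi_i=h_{ii1}$, differentiating \eqref{eq:curv} once and twice gives
\begin{gather}
\sum_iS_ih_{iil}=b_l\kappa_l+O(1),\label{eq:d1}\\
\sum_iS_ih_{ii11}+\sum_{p,q}S_{pq}\big(\xi_p\xi_q-h_{pq1}^2\big)=\sum_mb_mh_{11m}+O(\kappa_1^2).\label{eq:d2}
\end{gather}
Let $\mathcal L=\sum S_i\nabla_{ii}-\sum b_m\nabla_m$. From \eqref{eq:support}, \eqref{eq:d1} and $\sum S_i\kappa_i=k\psi$,
\begin{equation}\label{eq:Ltau}
\mathcal L\tau=-\tau\sum S_i\kappa_i^2+O(1),\qquad \mathcal L\Phi=\phi'\sum S_i+O(1).
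\end{equation}

For the first term of $\Theta$ we have
\[\nabla_i\log|hE_1|=\frac{h_{11i}}{\kappa_1},\qquad
\nabla_{ii}\log|hE_1|=\frac{h_{11ii}}{\kappa_1}+\frac1{\kappa_1^2}\Big(\sum_{p>1}h_{1pi}^2-h_{11i}^2\Big).\]
The Gauss and Codazzi equations give $h_{11ii}=h_{ii11}+(K+\kappa_1\kappa_i)(\kappa_1-\kappa_i)$. Combining these formulas with \eqref{eq:d2},
\begin{equation}\label{eq:Llog}
\mathcal L\log|hE_1|\ge\frac{Q}{\kappa_1^2}-\sum S_i\kappa_i^2+K\sum S_i-C\kappa_1,
\end{equation}
where $Q$ collects the third order terms:
\[Q=\kappa_1\sum_{p,q}S_{pq}\big(h_{pq1}^2-\xi_p\xi_q\big)+\sum_iS_i\Big(\sum_{p>1}h_{1pi}^2-h_{11i}^2\Big).\]
Among the squares $h_{pq1}^2$ keep those with $p=1$ or $q=1$. Among the squares $h_{1pi}^2$ keep those with $i=1$ or $i=p$. This leaves
\[Q\ge\sum_{i>1}\big(2\kappa_1S_{1i}+S_1-S_i\big)h_{11i}^2+\Big(-\kappa_1\sum_{p,q}S_{pq}\xi_p\xi_q+\sum_{i>1}S_i\xi_i^2-S_1\xi_1^2\Big).\]
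The first sum is nonnegative, since $S_i\le\kappa_1S_{1i}+S_1$ by \eqref{eq:split}. To the second bracket we apply Lemma \ref{lem:key}, \eqref{eq:d1} and \eqref{eq:S1}, and obtain
\[Q\ge-C\kappa_1^2/S_1\ge-C\kappa_1^3 .\]

Now \eqref{eq:Ltau} and \eqref{eq:Llog} yield
\[0\ge\mathcal L\Theta\ge(N\tau-1)\sum S_i\kappa_i^2+(K+\phi')\sum S_i-C\kappa_1-CN-C .\]
In each of the three space forms $K+\phi'\ge0$. By \eqref{eq:S1}, $\sum S_i\kappa_i^2\ge S_1\kappa_1^2\ge c\kappa_1$. Since $\tau\ge c$, a sufficiently large $N$ gives an upper bound for $\kappa_1$.
\end{proof}

\begin{rem}
Zhang's inequality \cite[Lemma 1.1]{Zhang} holds for semiconvex $\kappa$, and its proof also separates $\xi_1$ from the other components. Lemma \ref{lem:key} is stated only on the positive cone, which is all that Theorem \ref{thm:est} requires. There the bound $\kappa_1S_1\le S$ makes the concavity of $S^{1/k}$ sufficient. The cross term $s$ is then controlled by $\kappa_k/\kappa_1$ alone, so the sizes of $\kappa_2,\dots,\kappa_{k-1}$ never have to be examined.
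\end{rem}

\section{Existence in $\mathbb R^{n+1}$, $\mathbb H^{n+1}$ and $\mathbb S^{n+1}_+$}

Let $k=n$. Following \cite{Su}, put $v=\log u$ and $\ul v=\log\ul u$, and write
\[U[v]=\nabla'^2v+dv\otimes dv+\sigma=W/u .\]
By \eqref{eq:kappa}, for every $K$ the problem \eqref{eq:DP} becomes
\begin{equation}\label{eq:MA}
\det U[v]=\Psi(z,v,\nabla'v)\quad\text{in }\Omega,\qquad v=\ul v\quad\text{on }\partial\Omega,
\end{equation}
where $\Psi=e^{-nv}w^{n+2}\psi$ is smooth and positive. The hypothesis of Theorem \ref{thm:exist} says that $U[\ul v]>0$ and $\det U[\ul v]\ge\Psi(z,\ul v,\nabla'\ul v)$ on $\ol\Omega$.

We use two standard results. Fix $\alpha\in(0,1)$.

\smallskip
(a) \emph{Regularity} (Evans--Krylov and Schauder estimates up to the boundary, \cite[Chapters 6 and 17]{GT}). Consider a concave, uniformly elliptic Dirichlet problem with smooth data. Its $C^{4,\alpha}(\ol\Omega)$ solutions are smooth, and a $C^2(\ol\Omega)$ bound for them implies a $C^{4,\alpha}(\ol\Omega)$ bound.

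\smallskip
(b) \emph{Degree} (Li \cite{Li}). Let $\mathcal O$ be a bounded open set in the affine space of $C^{4,\alpha}(\ol\Omega)$ functions with given smooth boundary values. Let $\mathcal M_t$, $0\le t\le1$, be a smooth family of second order operators, uniformly elliptic on $\ol{\mathcal O}$ and without zeros on $\partial\mathcal O$. Suppose that $\mathcal M_0$ has exactly one zero in $\mathcal O$, and that its linearization there is invertible under zero boundary conditions. Then $\deg(\mathcal M_t,\mathcal O,0)=\pm1$ for all $t$, so $\mathcal M_1$ has a zero in $\mathcal O$.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\emph{The homotopy.} Choose $v_0\in C^\infty(\ol\Omega)$ with $U[v_0]>0$ on $\ol\Omega$, such that $\omega=v_0-\ul v$ satisfies
\[\omega>0\ \text{ in }\Omega,\qquad \omega=0\ \text{ and }\ \omega_\bn>0\ \text{ on }\partial\Omega .\]
To obtain it, add to $\ul v$ a small multiple of a defining function of $\Omega$ that is positive inside. Approximate the sum in $C^2(\ol\Omega)$ by a smooth function. Then restore the boundary values by subtracting the boundary error, extended constantly along normals and cut off. The correction is smooth and small in $C^2$, so the strict inequalities persist.

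Let $Y=\eta\nabla'd$, where the cutoff function $\eta\ge0$ equals $1$ on $\partial\Omega$ and is supported where $\langle\nabla'd,\nabla'\omega\rangle>0$. Then $\omega+Y\omega>0$ on $\ol\Omega$. For $\Lambda>0$, define
\[\Psi_0(z,v,p)=\det U[v_0]\,\exp\Big(\Lambda\big(v-v_0+\langle Y,p-\nabla'v_0\rangle\big)\Big),\qquad \Psi_t=(1-t)\Psi_0+t\Psi .\]
Since $\Psi_0(z,\ul v,\nabla'\ul v)=\det U[v_0]\,e^{-\Lambda(\omega+Y\omega)}$, we can fix $\Lambda$ so large that
\begin{equation}\label{eq:strict}
\det U[\ul v]>\Psi_t(z,\ul v,\nabla'\ul v)\qquad\text{on }\ol\Omega,\quad 0\le t<1 .
\end{equation}
Set $\mathcal M_t[v]=\det U[v]-\Psi_t(z,v,\nabla'v)$, acting on $C^{4,\alpha}(\ol\Omega)$ functions equal to $\ul v$ on $\partial\Omega$.

\emph{Estimates.} A zero of $\mathcal M_t$ with $U[v]>0$ and $v\ge\ul v$ solves \eqref{eq:DP} with the smooth positive right side $\psi_t=e^{nv}w^{-n-2}\Psi_t$. The range given by Lemma \ref{lem:C1} does not depend on the right side. So Theorem \ref{thm:est} bounds $v$ in $C^2$, uniformly in $t$. The equation then bounds $U[v]$ from below, and (a), applied to $\log\det$, provides $R$ such that all these zeros satisfy
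\begin{equation}\label{eq:R}
\|v\|_{C^{4,\alpha}}<R,\qquad U[v]>R^{-1}\sigma\quad\text{on }\ol\Omega .
\end{equation}
Let $\mathcal O$ be the bounded open set defined by \eqref{eq:R} together with $v>\ul v$ in $\Omega$ and $v_\bn>\ul v_\bn$ on $\partial\Omega$. The operators $\mathcal M_t$ are uniformly elliptic on $\ol{\mathcal O}$.

\emph{No zeros on $\partial\mathcal O$ for $t<1$.} Such a zero $v$ would still satisfy \eqref{eq:R}. So there would be a point $z\in\ol\Omega$ at which the nonnegative function $v-\ul v$ vanishes together with its gradient. Then $\nabla'^2(v-\ul v)(z)\ge0$. This holds also if $z\in\partial\Omega$: Taylor's formula gives it in all inward directions, and a quadratic form that is nonnegative on an open half-space is nonnegative everywhere. Hence at $z$
\[\Psi_t(z,\ul v,\nabla'\ul v)=\det U[v]\ge\det U[\ul v],\]
contrary to \eqref{eq:strict}.

\emph{The equation at $t=0$.} By construction $\mathcal M_0[v_0]=0$, and so $v_0\in\mathcal O$. Let $v\in\mathcal O$ be any zero of $\mathcal M_0$. At a positive maximum of $v-v_0$ we would have
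\[\det U[v]\le\det U[v_0]<\Psi_0(z,v,\nabla'v),\]
which is impossible. A negative minimum is excluded by the reverse inequalities, so $v=v_0$. The linearization at $v_0$ has zeroth order coefficient $-\Lambda\det U[v_0]<0$, and is therefore invertible.

\emph{Conclusion.} Either $\mathcal M_1$ has a zero on $\partial\mathcal O$, or (b) gives one in $\mathcal O$. In both cases \eqref{eq:MA} has a solution with $U[v]>0$ and $v\ge\ul v$, and it is smooth by (a). Theorem \ref{thm:est}, applied with the original $\psi$, bounds its principal curvatures from above. The identity $\kappa_1\cdots\kappa_n=\psi$ then bounds them from below.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.

\bibitem{CLW} D. Chen, H. Li and Z. Wang, \emph{Starshaped compact hypersurfaces with prescribed Weingarten curvature in warped product manifolds}, Calc. Var. Partial Differential Equations 57 (2018).

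\bibitem{Chu} J. Chu, \emph{A simple proof of curvature estimate for convex solution of $k$-Hessian equation}, Proc. Amer. Math. Soc. 149 (2021); arXiv:2003.00634.

\bibitem{Cruz} F. F. Cruz, \emph{Radial graphs of constant curvature and prescribed boundary}, arXiv:1508.06881.

\bibitem{DXZ} W. Dong, S. Xu and R. Zhang, \emph{Pogorelov interior estimates for sum-of-Hessians equations}, arXiv:2603.15345.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Guan95} B. Guan, \emph{On the existence and regularity of hypersurfaces of prescribed Gauss curvature with boundary}, Indiana Univ. Math. J. 44 (1995), 221--241.

\bibitem{Guan98} B. Guan, \emph{The Dirichlet problem for Monge--Amp\`ere equations in non-convex domains and spacelike hypersurfaces of constant Gauss curvature}, Trans. Amer. Math. Soc. 350 (1998), 4955--4971.

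\bibitem{GS93} B. Guan and J. Spruck, \emph{Boundary-value problems on $\mathbb S^n$ for surfaces of constant Gauss curvature}, Ann. of Math. 138 (1993), 601--624.

\bibitem{GRW} P. Guan, C. Ren and Z. Wang, \emph{Global $C^2$-estimates for convex solutions of curvature equations}, Comm. Pure Appl. Math. 68 (2015), 1287--1325.

\bibitem{Li} Y. Y. Li, \emph{Degree theory for second order nonlinear elliptic operators and its applications}, Comm. Partial Differential Equations 14 (1989), 1541--1578.

\bibitem{Lu} S. Lu, \emph{Curvature estimates for semi-convex solutions of Hessian equations in hyperbolic space}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{SX} J. Spruck and L. Xiao, \emph{A note on starshaped compact hypersurfaces with prescribed scalar curvature in space forms}, Rev. Mat. Iberoam. 33 (2017), 547--554.

\bibitem{Su} C. Su, \emph{Starshaped locally convex hypersurfaces with prescribed curvature and boundary}, J. Geom. Anal. 26 (2016); arXiv:1310.4730.

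\bibitem{Sui} Z. Sui, \emph{Strictly locally convex hypersurfaces with prescribed curvature and boundary in space forms}, arXiv:1805.08107.

\bibitem{Tru} N. S. Trudinger, \emph{On the Dirichlet problem for Hessian equations}, Acta Math. 175 (1995), 151--164.

\bibitem{Yan} J. Yan, \emph{Global curvature estimates for $\sigma_k$ curvature equations with $k\ge n/2$}, arXiv:2608.25665.

\bibitem{Zhang} R. Zhang, \emph{$C^2$ estimates for $k$-Hessian equations and a rigidity theorem}, arXiv:2408.10781.

\end{thebibliography}

\end{document}
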